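\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The relaxation of stationary IPM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Hitruhin and Lindberg that the lamination convex hull, the $\Lambda$-convex hull and the relaxation of stationary IPM coincide. We also show that every point of the hull is a weak limit of exact solutions. A single formula describes the hull for any number of fluids in the plane and for two fluids in any dimension, with arbitrary viscosities, and the formula fails in all other cases. For two fluids in three or more dimensions we obtain an $h$-principle.
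\end{abstract}

\maketitle

\section{Introduction}
We study steady flows of $N\ge2$ immiscible incompressible fluids through a porous medium in $\R^d$, $d\ge2$. The fluids have distinct densities $\rho_i$ and arbitrary viscosities $\mu_i>0$. If $\chi_i$ is the indicator function of the $i$th fluid, so that $\sum_i\chi_i=1$, then mass conservation and Darcy's law read
\begin{align}
&\nabla\cdot(\chi_i v)=0,\qquad i=1,\dots,N,\label{mass}\\
&\textstyle\sum_i\chi_i(\mu_i v+\rho_i e)=-\nabla p.\label{darcy}
\end{align}
Here $v$ is the velocity, $p$ the pressure and $e$ the upward unit vector. By the \emph{classical case} we mean $d=N=2$, $\mu_1=\mu_2=1$ and $\rho_1=-\rho_2=1$. With $\rho=\chi_1-\chi_2$, this is the stationary incompressible porous media system (IPM) $\nabla\cdot(\rho v)=\nabla\cdot v=0$, $v=-\nabla p-\rho e$.

For two fluids in the plane, the averages of \emph{non-stationary} flows are well understood. Following the non-uniqueness theorem of C\'ordoba, Faraco and Gancedo \cite{CFG}, Sz\'ekelyhidi \cite{Sze} found the relaxation for equal viscosities. Mengual \cite{Men} computed the lamination convex hull for different viscosities, and Luna-Velasco and Mengual \cite{LM} recently identified it with the $\Lambda$-convex hull and the relaxation.

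Stationary flows are more constrained. Elgindi \cite{Elg} observed that they are at rest in a closed container, whereas Constantin, La and Vicol \cite{CLV} constructed non-trivial ones supported in strips. For stationary IPM with fractional dissipation, Gismondi \cite{Gis} obtained solutions below $L^2$ by convex integration. The closest work to ours is that of Hitruhin and Lindberg \cite{HL}, who computed the lamination convex hull in the classical case. They showed that it agrees with the $\Lambda$-convex hull outside what they call the rigid region, and they conjectured that both hulls equal the relaxation. We prove this conjecture as a special case of a more general theorem.

To state it, we write \eqref{mass}--\eqref{darcy} in Tartar's framework. A \emph{state} is a point $z=(\theta_i,a_i)_{i=1}^N\in(\R\times\R^d)^N$ with $\sum_i\theta_i=1$. We call $\theta_i$ the volume fractions and $a_i$ the fluxes, and we set
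\[q(z):=\sum_i(a_i+\theta_i\rho_ie),\qquad f_i(z):=q(z)-\rho_ie.\]
For $y\in\R^d$, let $S_i(y)$ be the state with $\theta_i=1$, $a_i=y$ and all other components zero. The linear system and the constitutive set are
\begin{gather}
\nabla\cdot a_i=0\quad(1\le i\le N),\qquad \curl q(z)=0,\label{lin}\\
K:=\{S_i(y)\colon 1\le i\le N,\ y\in\R^d\}.\notag
\end{gather}
An \emph{exact solution} is a $K$-valued $L^2_{loc}$ solution of \eqref{lin}. Locally, exact solutions correspond to weak solutions of \eqref{mass}--\eqref{darcy} through $\theta_i=\chi_i$ and $a_i=\mu_i\chi_iv$. Note that this substitution removes the viscosities.

We compare four sets: the lamination convex hull $K^{lc,\Lambda}$, the $\Lambda$-convex hull $K^\Lambda$, the relaxation $\tilde K$, and the set $\mathcal R$ of constant weak limits of exact solutions. They are defined in \S\ref{notions}. Let $H$ consist of the states that satisfy
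\begin{equation}\label{H1}
\theta_i\ge0,\qquad |a_i|^2\le\theta_i\,a_i\cdot f_i(z)\qquad\text{for all }i
\end{equation}
and, when $d=2$, also
\begin{equation}\label{H2}
a_i\cdot a_j^\perp=0\qquad\text{for all }i,j.
\end{equation}

\begin{thm}\label{main}
\textup{(i)} If $d=2$ or $N=2$, then
\[K^{lc,\Lambda}=K^\Lambda=\tilde K=\mathcal R=H.\]
\textup{(ii)} If $d\ge3$ and $N\ge3$, then $H$ contains the other four sets, but some point of $H$ belongs to none of them.
\end{thm}

In the classical case, the variables of \cite{HL} are $\rho=\theta_1-\theta_2$, $v=a_1+a_2$ and $m=a_1-a_2$.

\begin{cor}\label{classical}
In the classical case, $K^{lc,\Lambda}$, $K^\Lambda$, $\tilde K$ and $\mathcal R$ all equal
\[\{(\rho,v,m)\colon|\rho|\le1,\ m\cdot v^\perp=0,\ m\cdot\omega+|v\cdot\omega|\le0\},\]
where $\omega:=m-\rho v+(1-\rho^2)e$.
\end{cor}

Condition \eqref{H1} is a power balance for each fluid separately. Up to the factor $\mu_i$, the quantity $a_i\cdot f_i$ is the power that pressure and gravity supply to the $i$th fluid, and $|a_i|^2/\theta_i$ is the least dissipation compatible with its flux. In a steady flow each $a_i$ is divergence-free, so each of these powers is weakly continuous. This is what settles the rigid region. In the plane, the points of $H$ are the averages of parallel channels running through a mixture at rest; see Proposition \ref{plane}.

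For two fluids, every point of the hull is attained without passing to a limit.

\begin{thm}\label{periodic}
Let $N=2$ and $d\ge2$. A state belongs to $H$ if and only if it is the mean value of a bounded exact solution that is periodic with respect to a rotated copy of $\mathbb Z^d$.
\end{thm}

In the plane, $H$ has empty interior because of \eqref{H2}. In higher dimensions this obstruction disappears, and we obtain an $h$-principle.

\begin{thm}\label{hprinciple}
Let $N=2$ and $d\ge3$. The open set $\U$ of states for which all the inequalities \eqref{H1} are strict is non-empty. Suppose $\Omega\subset\R^d$ is bounded and open, and $z_0\in C(\Omega;\U)\cap L^2(\Omega)$ solves \eqref{lin}. Then there are exact solutions $z_k\rightharpoonup z_0$ in $L^2(\Omega)$ with the boundary data of $z_0$, in the sense that $z_k-z_0$, extended by zero, solves \eqref{lin} in $\R^d$.
\end{thm}

The proofs use several known ideas. The upper bound rests on compensated compactness \cite{Tar}. We express \eqref{H1} through a family of $\Lambda$-affine functions, as is done with a different family in \cite[Appendix A]{LM}. Combining null Lagrangians with the positivity of the variance in each phase is known in the theory of composites \cite{MN}. We run convex integration in its Baire category form \cite{Kir,DLS}, with second-order potentials in the spirit of \cite{CFG,Sze}. The flows of Proposition \ref{fill}, in which one fluid moves uniformly, are analogues of coated ellipsoids and E-inclusions \cite{LJL}.

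Definitions are collected in \S\ref{notions}. In \S\ref{below} we prove that $H\subset K^{lc,\Lambda}$ when $d=2$ or $N=2$. The upper bound and Theorem \ref{main}(ii) are proved in \S\ref{above}. In \S\ref{exact} we construct exact solutions and complete the proofs of the three theorems. An application to bounded domains is given in \S\ref{bounded}.

\section{Basic notions}\label{notions}
A \emph{direction} is a difference $\bar z=(\bar\theta_i,\bar a_i)_i$ of two states. For a unit vector $\xi$, let $\Pi_\xi$ be the orthogonal projection onto $\{\xi\}^\perp$. The directions $\bar z$ for which all plane waves $h(x\cdot\xi)\bar z$ solve \eqref{lin} form the linear space
\[\Lambda_\xi:=\{\bar z\colon \bar a_i\cdot\xi=0\text{ for all }i,\ \Pi_\xi q(\bar z)=0\}.\]
The \emph{wave cone} is the closed cone $\Lambda:=\bigcup_{|\xi|=1}\Lambda_\xi$. Every $\bar z\in\Lambda$ satisfies
\begin{equation}\label{null}
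\bar a_i\cdot q(\bar z)=0,\qquad\text{and}\qquad\bar a_i\cdot\bar a_j^\perp=0\ \text{ if }d=2.
\end{equation}

Let $K^{0,\Lambda}:=K$, and let $K^{k+1,\Lambda}$ be the union of the segments $[z,z']$ with $z,z'\in K^{k,\Lambda}$ and $z-z'\in\Lambda$. Then $K^{lc,\Lambda}:=\bigcup_kK^{k,\Lambda}$. A real function on states is \emph{$\Lambda$-convex} if it is convex on each line with direction in $\Lambda$. The set $K^\Lambda$ consists of the states $z$ such that $G(z)\le0$ for every $\Lambda$-convex $G$ with $G|_K\le0$.

A set $C$ of states is \emph{stable} if weak $L^2$ limits of $C$-valued solutions of \eqref{lin}, on any bounded open set, take values in $C$ almost everywhere. The \emph{relaxation} $\tilde K$ is the smallest closed stable set containing $K$. It exists because any intersection of closed sets reduces to a countable one. Finally, $\mathcal R$ is the set of constant states that are weak $L^2$ limits of exact solutions in a ball.

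Suppose that finitely many states lie in one affine space $z+\Lambda_\xi$. Any $1$-periodic step function of $x\cdot\xi$ with these values solves \eqref{lin}, and we call it a \emph{layering}. If $Z$ is a bounded periodic function, then $Z(kx)$ converges weakly to the mean of $Z$. Stable sets are therefore closed under lamination, and we have
\begin{equation}\label{trivial}
K^{lc,\Lambda}\subset K^\Lambda\cap\tilde K,\qquad\mathcal R\subset\tilde K.
\end{equation}

We use Tartar's theorem \cite[Theorem 11]{Tar} in the following form. If $G$ is a $\Lambda$-convex polynomial of degree at most two and $z_k\rightharpoonup z$ in $L^2(\Omega)$ are solutions of \eqref{lin}, then $\int\varphi\,G(z)\le\liminf_k\int\varphi\,G(z_k)$ for all $0\le\varphi\in C_c^\infty(\Omega)$. Thus $\{G\le0\}$ is stable, and we get the following.

\begin{prop}\label{tartar}
If $G$ is a $\Lambda$-convex polynomial of degree at most two and $G|_K\le0$, then $G\le0$ on $K^{lc,\Lambda}$, $K^\Lambda$, $\tilde K$ and $\mathcal R$.
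\end{prop}

When $N=2$, we write $z=(\theta,a_1,a_2)$ with $\theta=\theta_1=1-\theta_2$, and we put $g:=(\rho_1-\rho_2)e$. The last equation in \eqref{lin} becomes $\curl(a_1+a_2+\theta g)=0$, and
\begin{equation}\label{r}
\theta_1f_1-a_1=-(\theta_2f_2-a_2)=\theta_1a_2-\theta_2a_1-\theta_1\theta_2g.
\end{equation}
So the two-fluid problem depends only on $g$, which after a rotation may be any non-zero vector. The points of $H$ with $\theta\in\{0,1\}$ are exactly those of $K$. For $0<\theta<1$ we define
\[u_i:=a_i/\theta_i,\qquad w:=u_2-u_1-g.\]
The right-hand side of \eqref{r} equals $\theta_1\theta_2w$, so \eqref{H1} is equivalent to
\begin{equation}\label{two}
u_1\cdot w\ge0\ge u_2\cdot w.
\end{equation}
Exchanging the fluids reverses the signs of $g$ and $w$ and preserves \eqref{two}. Moreover, \eqref{two} gives $(u_2-u_1)\cdot w\le0$, whence
\begin{equation}\label{slip}
|u_2-u_1|\le|g|,\qquad|a_i|\le|a_1+a_2|+|g|.
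\end{equation}

\section{Bounding the hull from below}\label{below}
We start in the plane, with any number of fluids. Given $z\in H$, use \eqref{H2} to choose a unit vector $\tau$ such that $a_i=s_i\tau$ for all $i$. Put $\xi:=\tau^\perp$ and $F_i:=f_i(z)\cdot\tau$. We define the \emph{channel states} $c_i:=S_i(F_i\tau)$ and, whenever $F_i>0>F_j$, the \emph{resting states}
\[b_{ij}:=\frac{-F_j}{F_i-F_j}S_i(0)+\frac{F_i}{F_i-F_j}S_j(0).\]

\begin{prop}\label{plane}
Let $d=2$ and $z\in H$. The states $c_i$ and $b_{ij}$ lie in $z+\Lambda_\xi$, and $z$ is a convex combination of them. Consequently, $H\subset K^{lc,\Lambda}$.
\end{prop}

\begin{proof}
All the fluxes involved are orthogonal to $\xi$. Since $\rho_ie\cdot\tau=q(z)\cdot\tau-F_i$, we have $q(c_i)\cdot\tau=q(b_{ij})\cdot\tau=q(z)\cdot\tau$. This proves the first claim.

By \eqref{H1}, $s_i^2\le\theta_is_iF_i$. Hence $s_i=\lambda_iF_i$ with $0\le\lambda_i\le\theta_i$, where we choose $\lambda_i=\theta_i$ if $F_i=0$. Let $\beta_i:=\theta_i-\lambda_i\ge0$. The identity $\sum_i\theta_if_i=\sum_ia_i$ gives $\sum_i\beta_iF_i=0$, so that
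\[M:=\sum_{F_i>0}\beta_iF_i=-\sum_{F_j<0}\beta_jF_j.\]
Comparing fluxes and volume fractions, we find
\begin{equation}\label{decomp}
z=\sum_i\lambda_ic_i+\sum_{F_i>0>F_j}\frac{\beta_i\beta_j(F_i-F_j)}{M}\,b_{ij}.
\end{equation}
If $M=0$, then all $\beta_i$ vanish and the second sum is omitted. The weights are non-negative, and adding up the volume fractions shows that their sum is one.

Finally, $c_i\in K$, and $b_{ij}\in K^{1,\Lambda}$ because $S_i(0)-S_j(0)\in\Lambda_e$. The set $K^{lc,\Lambda}\cap(z+\Lambda_\xi)$ is convex, so it contains $z$.
\end{proof}

We turn to two fluids in any dimension. For each $z\in H$ there is a unit vector orthogonal to both fluxes; when $d=2$ this is \eqref{H2}. The next proposition provides the two families of $\Lambda$-lines used in the rest of the paper. Along a line $z(t)=z+t\bar z$ with $\bar\theta=1$, we write $u_i(t)$ and $w(t)$ for the quantities associated with $z(t)$, where $-\theta_1<t<\theta_2$.

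\begin{prop}\label{lines}
Let $N=2$, $z\in H$ and $0<\theta<1$.

\textup{(a)} If $u_1\cdot w=u_2\cdot w=0$, then $z\in K^{1,\Lambda}$.

\textup{(b)} Suppose $w\ne0$. Let $\xi:=w/|w|$, $n_1:=u_1\cdot\xi\ge0$ and $n_2:=-u_2\cdot\xi\ge0$. Then $\bar z:=(1,\Pi_\xi u_1,-\Pi_\xi u_2)\in\Lambda_\xi$, and
\begin{gather*}
u_1(t)\cdot\xi=\frac{\theta_1n_1}{\theta_1+t},\qquad u_2(t)\cdot\xi=-\frac{\theta_2n_2}{\theta_2-t},\\
w(t)=h(t)\xi,\qquad h(t):=|w|+\frac{tn_1}{\theta_1+t}-\frac{tn_2}{\theta_2-t}.
\end{gather*}

\textup{(c)} Let $\xi$ be a unit vector orthogonal to $u_1$ and $u_2$, and let $W:=\Pi_\xi w$. Then $\bar z:=(1,u_1+W,-u_2)\in\Lambda_\xi$, $z(\theta_2)\in K$, and
\begin{align*}
u_1(t)\cdot w(t)&=\frac{\theta_1}{\theta_1+t}\Big(u_1\cdot w+\frac{t}{\theta_1+t}|W|^2\Big),\\
u_2(t)\cdot w(t)&=\frac{\theta_1}{\theta_1+t}\,u_2\cdot w.
\end{align*}
\end{prop}

\begin{proof}
(a) We have $z=\theta_1S_1(u_1)+\theta_2S_2(u_2)$ and $q(S_1(u_1)-S_2(u_2))=-w$. So this difference lies in $\Lambda_\xi$, where $\xi=w/|w|$ if $w\neq0$, and $\xi\perp u_1,u_2$ if $w=0$.

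(b) Here $\Pi_\xi q(\bar z)=-\Pi_\xi w=0$. The formulas follow from
\[u_1(t)=u_1-\frac{tn_1}{\theta_1+t}\xi,\qquad u_2(t)=u_2-\frac{tn_2}{\theta_2-t}\xi.\]

(c) Here $q(\bar z)=W-w$ is parallel to $\xi$, and $z(\theta_2)=S_1(u_1+\theta_2W)$. The vectors $u_1(t)=u_1+tW/(\theta_1+t)$ and $u_2(t)=u_2$ are orthogonal to $\xi$, and $\Pi_\xi w(t)=\theta_1W/(\theta_1+t)$. This gives the formulas.
\end{proof}

\begin{prop}\label{space}
If $N=2$ and $d\ge3$, then $H\subset K^{2,\Lambda}$.
\end{prop}

\begin{proof}
Since $d\ge3$, every state with $0<\theta<1$ and $w=0$ lies in $H$, and hence in $K^{1,\Lambda}$ by Proposition \ref{lines}(a). So let $z\in H$ with $0<\theta<1$ and $w\ne0$, and take the line of Proposition \ref{lines}(b). Let $(t_-,t_+)\subset(-\theta_1,\theta_2)$ be the maximal interval around $0$ on which $h>0$.

If $t_+<\theta_2$, then $w(t_+)=0$, and so $z(t_+)\in K^{1,\Lambda}$. If $t_+=\theta_2$, then $n_2=0$, since otherwise $h(t)\to-\infty$ as $t\to\theta_2$. In that case the second flux of $z(t_+)$, which equals $-\theta_2n_2\xi$, vanishes, and $z(t_+)\in K$. The same argument gives $z(t_-)\in K^{1,\Lambda}$. Therefore $z\in K^{2,\Lambda}$.
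\end{proof}

\section{Bounding the hull from above}\label{above}
The upper bound holds for all $d$ and $N$.

\begin{prop}\label{upper}
The sets $K^{lc,\Lambda}$, $K^\Lambda$, $\tilde K$ and $\mathcal R$ are contained in $H$.
\end{prop}

\begin{proof}
For $1\le i\le N$ and $y\in\R^d$, define
\[G_{i,y}(z):=2a_i\cdot y-\theta_i|y|^2-a_i\cdot f_i(z).\]
The quadratic part of $G_{i,y}$ is $-a_i\cdot q(z)$, so $G_{i,y}$ is affine on $\Lambda$-lines by \eqref{null}. Since $f_i(S_i(u))=u$, we have
\begin{equation}\label{GK}
G_{i,y}(S_i(u))=-|u-y|^2,\qquad G_{i,y}(S_j(u))=0\quad(j\ne i).
\end{equation}

Let $z$ belong to one of the four sets. Proposition \ref{tartar} gives $-\theta_i\le0$ and $G_{i,y}(z)\le0$ for all $y$. If $\theta_i>0$, the choice $y=a_i/\theta_i$ yields \eqref{H1}. If $\theta_i=0$, then $y\mapsto a_i\cdot y$ is bounded above, so $a_i=0$ and \eqref{H1} holds again. When $d=2$, the functions $\pm a_i\cdot a_j^\perp$ vanish on $K$ and are $\Lambda$-affine by \eqref{null}. This gives \eqref{H2}, as in \cite{HL}.
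\end{proof}

By \eqref{trivial} and Propositions \ref{plane}, \ref{space} and \ref{upper},
\begin{equation}\label{three}
K^{lc,\Lambda}=K^\Lambda=\tilde K=H\supset\mathcal R\qquad\text{if }d=2\text{ or }N=2.
\end{equation}
This already proves the conjecture of \cite{HL}.

\begin{rem}\label{dictionary}
In the classical case, $a_1=(v+m)/2$, $a_2=(v-m)/2$, and the right-hand side of \eqref{r} is $-\omega/2$. Thus \eqref{H1} says that $|\rho|\le1$ and $(v+m)\cdot\omega\le0\le(v-m)\cdot\omega$, while \eqref{H2} says that $m\cdot v^\perp=0$. So $H$ is the set in Corollary \ref{classical}.

If $v\ne0$, write $m=kv$ and $k_*:=\rho-(1-\rho^2)v\cdot e/|v|^2$. The last condition in Corollary \ref{classical} becomes $k(k-k_*)+|k-k_*|\le0$. It holds precisely when $k=k_*$, $1\le k<k_*$ or $k_*<k\le-1$. In particular, $k=k_*$ in the rigid region $|k_*|<1$, which is the case left open in \cite{HL} for $K^\Lambda$.
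\end{rem}

For three or more fluids in three or more dimensions there are further constraints.

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
The inclusions are given by Proposition \ref{upper}. Label the fluids so that $\rho_1<\rho_2<\rho_3$, and fix $\sigma\in(\rho_1,\rho_2)$ and a unit vector $e'\perp e$. Put
\[y_2:=\frac{\rho_2-\sigma}2(e'-e),\qquad y_3:=\frac{\rho_3-\sigma}2(-e'-e),\qquad y_i:=0\quad(i\ne2,3).\]
For $i\le3$, the vectors $r_i:=y_i+(\rho_i-\sigma)e$ are
\[r_1=(\rho_1-\sigma)e,\qquad r_2=\frac{\rho_2-\sigma}2(e+e'),\qquad r_3=\frac{\rho_3-\sigma}2(e-e').\]
They satisfy $y_i\cdot r_i=0$, and they are the vertices of a non-degenerate triangle with $0$ in its relative interior. Choose $\theta_1^*,\theta_2^*,\theta_3^*>0$ with sum one and $\sum_{i\le3}\theta_i^*r_i=0$. Let $\theta_i^*:=0$ for $i>3$, and set $z_*:=(\theta_i^*,\theta_i^*y_i)_i$. Then $q(z_*)=\sigma e$, and so $f_i(z_*)=y_i-r_i$ for $i\le3$. It follows that $z_*\in H$ and $G_{i,y_i}(z_*)=0$ for all $i$.

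We claim that the quadratic form
\[Q(z):=\sum_i|a_i-\theta_iy_i|^2+\sum_{i>3}\theta_i^2\]
is positive on $\Lambda\setminus\{0\}$. Suppose $\bar z\in\Lambda$ and $Q(\bar z)=0$. Since $\sum_i\bar\theta_i=0$, we get
\[q(\bar z)=\bar\theta_2(r_2-r_1)+\bar\theta_3(r_3-r_1),\]
and \eqref{null} gives $\bar\theta_j\,y_j\cdot q(\bar z)=0$ for $j=2,3$. If both $\bar\theta_2$ and $\bar\theta_3$ are non-zero, then $q(\bar z)$ is a non-zero vector in the span of $y_2,y_3$ that is orthogonal to both, which is impossible. If exactly one of them, $\bar\theta_j$, is non-zero, then $0=y_j\cdot(r_j-r_1)=-y_j\cdot r_1$, which is false. Hence $\bar\theta_2=\bar\theta_3=0$, and so $\bar z=0$.

As $\Lambda$ is a closed cone, there is $c>0$ such that $Q(\bar z)\ge c|\bar z|^2$ on $\Lambda$. Therefore the polynomial
\[G(z):=Q(z)-\sum_{i>3}\theta_i+\sum_iG_{i,y_i}(z)-c|z-z_*|^2+c\operatorname{dist}(z_*,K)^2\]
is $\Lambda$-convex. By \eqref{GK}, its first three terms cancel on $K$, so $G|_K\le0$. On the other hand, $G(z_*)=c\operatorname{dist}(z_*,K)^2>0$. Proposition \ref{tartar} excludes $z_*$ from all four sets.
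\end{proof}

\section{Existence of solutions with prescribed averages}\label{exact}
Until the last proof of this section we assume $N=2$. We perform convex integration in the following two subsets of $H$:
\begin{align*}
\U&=\{0<\theta<1,\ u_1\cdot w>0>u_2\cdot w\}&&(d\ge3),\\
\U_0&:=\{0<\theta<1,\ u_1\cdot w>0,\ a_2=0\}&&(d\ge2).
\end{align*}
The first is open, and the second is open in the subspace $\{a_2=0\}$. Let $\V$ denote either of them.

\begin{prop}\label{segment}
For every $z\in\V$ there is $\bar z\in\Lambda$ with $\bar\theta=1$ such that $z+t\bar z\in\V$ whenever $|t|\le\theta(1-\theta)/4$.
\end{prop}

\begin{proof}
For such $t$, both $|t|/(\theta_1+t)$ and $|t|/(\theta_2-t)$ are at most $1/3$. Note that $w\ne0$, and let $n_1,n_2$ be as in Proposition \ref{lines}(b).

If $n_1,n_2\le|w|$, take the line of Proposition \ref{lines}(b). Then $h(t)\ge|w|/3$, so the signs of $u_i(t)\cdot w(t)$ do not change.

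Otherwise we may assume $n_1>|w|$: in $\U$ we can exchange the fluids, and in $\U_0$ we have $n_2=0$. Take the line of Proposition \ref{lines}(c). Since $u_1\cdot w>|w|^2\ge|W|^2$, the signs are again preserved.

In both cases, $a_2=0$ implies $\bar a_2=0$.
\end{proof}

\begin{prop}\label{baire}
Let $\Omega$ be bounded and open, and let $z_0\in C(\Omega;\V)\cap L^2(\Omega)$ solve \eqref{lin}. Then there are exact solutions $z_k\rightharpoonup z_0$ in $L^2(\Omega)$ such that $z_k-z_0$, extended by zero, solves \eqref{lin} in $\R^d$ and has integral zero. If $\V=\U_0$, these solutions satisfy $a_2=0$ and $|a_1|\le|g|$.
\end{prop}

\begin{proof}
\emph{Step 1: the function space.} Let $X_0$ consist of the $\V$-valued maps $z_0+\zeta$, where $\zeta=(\bar\theta,\bar a_1,\bar a_2)\in C_c^\infty(\Omega)$ solves \eqref{lin} and has integral zero. The divergence-free field $\bar a_1+\bar a_2$ is orthogonal in $L^2(\R^d)$ to the curl-free field $\bar a_1+\bar a_2+\bar\theta g$. Hence $\|\bar a_1+\bar a_2\|_{L^2}\le|g||\Omega|^{1/2}$, and $X_0$ is bounded in $L^2$ by \eqref{slip}.

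The weak closure $X$ of $X_0$ is thus compact and metrisable in the weak topology. Its elements take values in $H$, which is stable by \eqref{three}. They inherit the linear conditions on $z-z_0$. If $\V=\U_0$, they also inherit the conditions $a_2=0$ and $|a_1|\le|g|$, which hold in $\U_0$ by \eqref{slip}. The functional
\[J(z):=\int_\Omega\theta(1-\theta)\,dx\]
is non-negative and upper semicontinuous on $X$, and its zeros are exact solutions. It suffices to show that they are dense in $X$.

\emph{Step 2: localised waves.} For $y\in\R^d$, the field $T_y\phi:=(\Delta\phi)y-\nabla(y\cdot\nabla\phi)$ is divergence-free. Given $\bar z=(1,\bar a_1,\bar a_2)\in\Lambda_\xi$, put
\[\mathcal P\phi:=(\Delta\phi,\,-T_{g+\bar a_2}\phi,\,T_{\bar a_2}\phi).\]
This solves \eqref{lin}, because $-T_g\phi+(\Delta\phi)g=\nabla(g\cdot\nabla\phi)$. We have $\Pi_\xi\bar a_2=\bar a_2$ and $-\Pi_\xi(g+\bar a_2)=\bar a_1$. So for $\eta\in C_c^\infty$,
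\begin{equation}\label{wave}
\mathcal P\big(-k^{-2}\eta\sin(kx\cdot\xi)\big)=\eta\sin(kx\cdot\xi)\,\bar z+O(1/k)
\end{equation}
uniformly in $x$. These waves have integral zero, and their last component vanishes identically if $\bar a_2=0$.

\emph{Step 3: perturbation.} Let $z\in X_0$ and $\delta(x):=\theta(x)(1-\theta(x))/4$. For $x\in\Omega$, let $\bar z_x$ be the direction given by Proposition \ref{segment} at $z(x)$. By continuity, every sufficiently small closed ball $B\subset\Omega$ centred at $x$ has two properties: the compact set $z(B)+[-\delta(x),\delta(x)]\bar z_x$ lies in $\V$, and $\delta\le2\delta(x)$ on $B$. By Vitali's theorem there are finitely many disjoint balls $B_j$ of this kind, with centres $x_j$, such that $\int_{\bigcup B_j}\delta^2\ge\frac12\int_\Omega\delta^2$.

Choose cut-off functions $0\le\eta_j\le1$ supported in $B_j$ with $\int\eta_j^2\ge|B_j|/2$. For each $j$, add to $z$ the wave \eqref{wave} built from $\bar z_{x_j}$ and $\eta=\delta(x_j)\eta_j$. The resulting maps $z^k$ lie in $X_0$ for large $k$ and converge weakly to $z$. Moreover,
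\begin{equation}\label{gain}
J(z)-\lim_kJ(z^k)=\frac12\sum_j\delta(x_j)^2\int\eta_j^2\ge\frac1{32}\int_\Omega\delta^2\ge\frac{J(z)^2}{512|\Omega|}.
\end{equation}

\emph{Step 4: Baire's theorem.} Let $O\subset X$ be non-empty and open, and let $\iota:=\inf_{O\cap X_0}J$. By \eqref{gain}, $\iota\le\iota-\iota^2/(512|\Omega|)$, so $\iota=0$. The open sets $\{J<1/n\}$ are therefore dense in $X$, and so is their intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hprinciple}]
The states with $0<\theta<1$ and $u_2=-u_1=g/4$ have $w=-g/2$, so they belong to $\U$. The rest is Proposition \ref{baire} with $\V=\U$.
\end{proof}

The case $\V=\U_0$ lets us replace a constant state by an exact solution inside a layer, provided that equality holds in exactly one of the inequalities \eqref{two}.

\begin{prop}\label{fill}
Let $z\in H$ satisfy $0<\theta<1$ and $u_1\cdot w>0=u_2\cdot w$. Take orthonormal coordinates in which $u_2$ is a (possibly zero) multiple of the last basis vector, and let $\Sigma=\{\alpha<x_1<\beta\}$. Then there is a solution $\zeta$ of \eqref{lin} in $\R^d$ such that:
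\begin{itemize}
\item $\zeta=0$ outside $\Sigma$, and $z+\zeta\in K$ a.e.\ in $\Sigma$;
\item $\zeta$ is $1$-periodic in $x_2,\dots,x_d$ and has integral zero over $(\alpha,\beta)\times(0,1)^{d-1}$;
\item the fluxes of $z+\zeta$ are bounded by $2|g|+|u_2|$.
\end{itemize}
\end{prop}

\begin{proof}
Let $L:=\{x\colon x\cdot u_2=0\}$ and $n:=\dim L$, and let $P$ be the orthogonal projection onto $L$. If $d=2$, then $u_1$ and $u_2$ are linearly dependent, so the hypothesis forces $u_2=0$. Thus $n\ge2$ in all cases. Since $w\in L$,
\[w=-Pu_1-Pg,\qquad \gamma:=u_1-Pu_1=u_2-(g-Pg).\]
Also $Pu_1\cdot w=u_1\cdot w>0$. Hence $(\theta,\theta Pu_1,0)$ belongs to the set $\U_0$ of the two-fluid problem on $L$ with $g$ replaced by $Pg$; in particular $Pg\neq0$.

Apply Proposition \ref{baire} to this constant state in the box $(\alpha,\beta)\times(0,1)^{n-1}$. Repeating one of the resulting perturbations periodically in $x_2,\dots,x_n$, we obtain a perturbation $(\bar\theta,\bar a,0)$ on $L$. Define
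\[\zeta(x):=(\bar\theta,\ \bar a+\bar\theta\gamma,\ -\bar\theta u_2)(Px).\]
Its fluxes are divergence-free because $\gamma,u_2\perp L$. The field $q(\zeta)=(\bar a+\bar\theta Pg)(Px)$ is curl-free. With $\chi:=\theta+\bar\theta$ and $a:=\theta Pu_1+\bar a$, we have
\[z+\zeta=(\chi,\ a+\chi\gamma,\ (1-\chi)u_2).\]
Almost everywhere in $\Sigma$, $\chi\in\{0,1\}$ and $a=0$ where $\chi=0$. So $z+\zeta\in K$ there. Finally, $|a|\le|g|$ and $|\gamma|\le|g|+|u_2|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
The mean of a bounded periodic exact solution lies in $\mathcal R\subset H$. Conversely, let $z\in H$. If $z\in K^{1,\Lambda}$, a layering of two states of $K$ has mean $z$. Otherwise $0<\theta<1$, and one inequality in \eqref{two} is strict by Proposition \ref{lines}(a). We may assume $u_2\cdot w<0$.

Take the line of Proposition \ref{lines}(c). Since $u_2\cdot W=u_2\cdot w$, we have $W\ne0$. So there is $t_*\in(-\theta_1,0]$ with
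\[u_1(t_*)\cdot w(t_*)=0>u_2(t_*)\cdot w(t_*).\]
The fluxes of $z(t_*)$ are orthogonal to $\xi$, and therefore $z(t_*)\in H$. Form a layering of $z(t_*)$ and $z(\theta_2)\in K$ with mean $z$. Choose coordinates in which $\xi$ is the first basis vector and $u_1(t_*)$ is a multiple of the last. Proposition \ref{fill}, with the fluids exchanged, applies to $z(t_*)$ in a layer occupied by this state. Add the resulting perturbation and its translates by integer multiples of $\xi$ to the layering. This gives a bounded periodic exact solution with mean $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)} and Corollary \ref{classical}]
By \eqref{three} and Remark \ref{dictionary}, it remains to prove $H\subset\mathcal R$. For $N=2$ this follows from Theorem \ref{periodic}.

Let $d=2$, let $N$ be arbitrary, and let $z\in H$. For $0<\epsilon<1$, replace each $b_{ij}$ in \eqref{decomp} by
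\[b_{ij}^\epsilon:=(1-\epsilon)b_{ij}+\epsilon c_i\in z+\Lambda_\xi.\]
This state involves only the fluids $i$ and $j$. It has $a_j=0$, $a_i=\epsilon F_i\tau$, $f_i\cdot\tau=F_i$ and $\epsilon<\theta_i<1$, so that
\[\theta_i\,a_i\cdot f_i-|a_i|^2=\epsilon(\theta_i-\epsilon)F_i^2>0.\]
Thus it belongs to the set $\U_0$ of this pair of fluids.

Form a layering of the states $c_i$ and $b_{ij}^\epsilon$ with the weights of \eqref{decomp}, and apply Proposition \ref{fill} periodically in the layers occupied by the $b_{ij}^\epsilon$. We obtain exact solutions $Z_\epsilon$ that are uniformly bounded and periodic with respect to one lattice, and whose means tend to $z$ as $\epsilon\to0$. Hence $Z_{1/k}(kx)$ converges to $z$ weakly-$*$ in $L^\infty$, and $z\in\mathcal R$.
\end{proof}

\section{Absence of flow in bounded domains}\label{bounded}
In the classical case, \cite[Theorem 1.2]{HL} states that $K^{lc,\Lambda}$-valued solutions of \eqref{lin} have $v=0$ when the boundary is impermeable to both fluids. The inequalities \eqref{H1} extend this to $K^\Lambda$ and $\tilde K$, for all $d$ and $N$, and they apply to one fluid at a time. We write $L^2_\sigma(\Omega)$ for the orthogonal complement of $\nabla W^{1,2}(\Omega)$, that is, the divergence-free fields with zero normal trace.

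\begin{prop}
Let $\Omega\subset\R^d$ be a bounded, simply connected Lipschitz domain, and let $z\in L^2(\Omega)$ be an $H$-valued solution of \eqref{lin}. If $a_i\in L^2_\sigma(\Omega)$ for some $i$, then $a_i=0$. If this holds for every $i$, then the horizontal derivatives of $\sum_i\theta_i\rho_i$ vanish.
\end{prop}

\begin{proof}
Write $q(z)=-\nabla p$ with $p\in W^{1,2}(\Omega)$. Since $0\le\theta_i\le1$, \eqref{H1} implies $|a_i|^2\le a_i\cdot f_i$. Hence
\[\int_\Omega|a_i|^2\,dx\le-\int_\Omega a_i\cdot\nabla(p+\rho_i\,x\cdot e)\,dx=0.\]
If all the fluxes vanish, then $(\sum_i\theta_i\rho_i)e$ is curl-free, which is the second claim.
\end{proof}

In particular, a fluid that does not cross the boundary is at rest even when the other fluids are pumped through the domain.

\end{document}
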